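\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{\mathbb M}

\title[A dichotomy for ideals of quasi-free algebras]{A dichotomy for the ideals of quasi-free algebras, and the quotients of weighted Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a finitely presented quasi-free algebra over an algebraically closed field. We prove that exactly one of the following holds: every prime ideal of $A$ whose quotient has no rank one idempotent is idempotent, or every countably generated algebra is a corner of a quotient of $A$. It follows that if $A$ has no nontrivial idempotent ideals, then $A$ is simple, is an order over a smooth affine curve, or has the second property. The proof rests on a criterion that applies to all finitely presented algebras. Over any field, we also classify up to Morita equivalence all quotients of the Leavitt path algebra of a finite strongly connected weighted graph that fails Condition (LPA).
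\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Describing the ideals of a weighted Leavitt path algebra is one of the open problems of the survey \cite{Survey}. Ideals generated by vertices or by idempotents were studied in \cite{Ara,DHN,HazratNam}. Recently Preusser \cite{Note} found a sharp alternative. If a row-finite weighted graph satisfies a combinatorial condition called (LPA), then its algebra is an ordinary Leavitt path algebra, whose ideal lattice is distributive \cite{Rangaswamy}. Otherwise the ideal lattice of every countably generated algebra occurs as an interval. His proof treats four configurations of edges. It leaves two questions: which property of the algebra causes this behaviour, and which algebras actually occur as quotients.

We answer the first question for all finitely presented algebras that are quasi-free (formally smooth) in the sense of Cuntz and Quillen \cite{CQ}. This class includes path algebras of finite quivers and their universal localizations at finite sets of maps, coordinate rings of smooth affine curves, group algebras of finitely generated virtually free groups in characteristic zero, and the Leavitt path algebras of finite weighted or separated graphs.

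Call an algebra \emph{universal} if every countably generated algebra is a corner of one of its quotients. Call a prime ideal $P\lhd A$ \emph{diffuse} if $A/P$ has no nonzero idempotent $p$ with $p(A/P)p=Kp$. Our main result says that for a finitely presented quasi-free algebra $A$ over an algebraically closed field $K$,
\begin{equation}\label{eq:main}
A\text{ is universal}\quad\Longleftrightarrow\quad P\neq P^2\text{ for some diffuse prime }P\lhd A.
\end{equation}
Equivalently, as soon as $K[x,y]$ is a corner of a quotient of $A$, so is every countably generated algebra. If $A$ has no idempotent ideals except $0$ and $A$, we deduce that it is simple, an order over a smooth affine curve, or universal. If the monoid of finitely generated projective $A$-modules is finitely generated, then $A$ either has finite classical Krull dimension or is universal.

We answer the second question, up to Morita equivalence, for finite strongly connected weighted graphs over any field. If (LPA) fails, the quotients are either all finitely generated algebras, or all finitely generated algebras that fail the rank condition. A system of linear inequalities decides which case occurs.

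To prove \eqref{eq:main} we perturb the regular representation of $A/P$ by operators of finite rank. The use of such perturbations, and the aim of producing a prescribed corner, come from \cite{Note}. There the perturbation is built from a branching system. Here it is built from a derivation $A\to A/P\otimes A/P$, and finite presentability ensures that the first order deformation is already a representation. The resulting criterion, Proposition~\ref{prop:criterion}, does not need smoothness. It resembles the largeness criteria of Baumslag--Pride \cite{BP} and Howie \cite{Howie} for groups; see \cite{BO} for restricted Lie algebras.

Section~2 collects definitions and standard facts. Section~3 contains two results on generating matrix algebras, and Section~4 proves the criterion. The main result is Theorem~\ref{thm:main} in Section~5. Section~6 treats cardinalities and chains of prime ideals. The quotients of weighted Leavitt path algebras are classified in Section~7.

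\section{Preliminaries}
We fix a field $K$. It is algebraically closed in Sections~2--6 and arbitrary in Section~7. Algebras are associative unital $K$-algebras unless we say otherwise, tensor products are over $K$, and Morita equivalences are $K$-linear. We write $\Id(A)$ for the lattice of two-sided ideals of $A$, and $\mathcal V(A)$ for the monoid of isomorphism classes of finitely generated projective right $A$-modules.

\subsection{Diffuse prime algebras}
Let $\Lambda$ be a prime algebra. A nonzero idempotent $p\in\Lambda$ has \emph{rank one} if $p\Lambda p=Kp$. Such a $p$ lies in every nonzero ideal $J$, because $pJp\neq0$. Let $S(\Lambda)$ be the ideal generated by the rank one idempotents. Then $S(\Lambda)$ is idempotent and is contained in every nonzero ideal. We call $\Lambda$ \emph{diffuse} if $S(\Lambda)=0$.

For a prime $P\lhd A$, let $P^+$ be the preimage of $S(A/P)$ in $A$. Thus $P$ is diffuse if and only if $P^+=P$.

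\begin{lemma}\label{lem:diffuse}
Let $a,b$ be nonzero elements of a prime algebra $\Lambda$. Then $b\Lambda a$ is finite-dimensional if and only if $a,b\in S(\Lambda)$.
\end{lemma}
\begin{proof}
If $S(\Lambda)=\Lambda p\Lambda$ contains $a$ and $b$, then $b\Lambda a$ lies in a finite sum of spaces $up\Lambda pv=Kupv$.

Conversely, suppose that $b\Lambda a$ is finite-dimensional, and choose $0\neq c\in b\Lambda a$. The nonunital algebra $c\Lambda$ acts on the finite-dimensional space $c\Lambda c$ by left multiplication. By primeness, the kernel $Z$ of this action satisfies $Zc\Lambda=0$. Since $c\Lambda$ is not nilpotent, neither is the finite-dimensional algebra $c\Lambda/Z$. So $c\Lambda/Z$ has a nonzero idempotent, which lifts to an idempotent $q\in c\Lambda$. The algebra $q\Lambda q$ is prime and finite-dimensional, hence a matrix algebra over $K$. Therefore $\Lambda$ has a rank one idempotent $p$.

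The right module $p\Lambda$ is simple and faithful, and multiplication $p\Lambda\times\Lambda p\to Kp$ is a nondegenerate pairing. Choose $u$ with $pub\neq0$. Then $p\Lambda a=pub\Lambda a$ has a finite basis $w_1,\dots,w_n$. Choose $v_j\in\Lambda p$ with $w_iv_j=\delta_{ij}p$, and set $s=\sum_jv_jw_j\in S(\Lambda)$. Then $p\Lambda(a-as)=0$, so $a=as\in S(\Lambda)$. By symmetry $b\in S(\Lambda)$.
\end{proof}

\subsection{Corners}
A \emph{corner} of an algebra $R$ is an algebra $eRe$ with $e=e^2\in R$. The map $I\mapsto eIe$ is a surjective lattice homomorphism $\Id(R)\to\Id(eRe)$. It has the section $\mathfrak a\mapsto R\mathfrak aR$, which preserves sums and products. It also restricts to an order isomorphism from the primes of $R$ not containing $e$ onto the primes of $eRe$.

If $ePe$ is diffuse, then so is $P$. Indeed, if $\Lambda=R/P$ has $S(\Lambda)\neq0$, choose $0\neq a\in eS(\Lambda)e$. Then $a(e\Lambda e)a$ is finite-dimensional, and Lemma~\ref{lem:diffuse} applies to $e\Lambda e$.

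Every countably generated algebra is a corner of a two-generated algebra \cite[Lemma~1]{Note}. So universality need only be tested on finitely generated algebras. If $A$ is universal and $B$ is countably generated, the facts above make $\Id(B)$ a homomorphic image of an interval of $\Id(A)$, and embed it in $\Id(A)$ so as to preserve products modulo a fixed ideal. In particular, $\Id(A)$ is not distributive and ideal multiplication in $A$ is not commutative.

\subsection{Quasi-free algebras}
An algebra $A$ is \emph{quasi-free} if homomorphisms out of $A$ lift along every surjection with square-zero kernel. Equivalently, the bimodule $\ker(A\otimes A\to A)$ is projective, that is, derivations of $A$ lift along every surjection of $A$-bimodules. Quasi-free algebras are left and right hereditary. See \cite{CQ} for these facts. For a quotient $\Lambda$ of $A$, we give $\Lambda\otimes\Lambda$ the bimodule structure $u(a\otimes b)v=ua\otimes bv$.

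\begin{lemma}\label{lem:derivation}
Let $A$ be quasi-free, $I\lhd A$ and $f\in I\setminus I^2$. Then there is a derivation $D:A\to A/I\otimes A/I$ with $D(f)\neq0$.
\end{lemma}
\begin{proof}
Set $\Lambda=A/I$. Choose a linear section $\sigma:\Lambda\to A/I^2$ with $\sigma(1)=1$. The formula $D_0(a)(w)=a\sigma(w)-\sigma(aw)$ defines a derivation of $A$ into the $\Lambda$-bimodule $\Hom_K(\Lambda,I/I^2)$, and $D_0(f)(1)=f+I^2\neq0$. Lift $D_0$ to a direct sum of copies of $\Lambda\otimes\Lambda$. Some component of the lift is nonzero on $f$.
\end{proof}

\subsection{Weighted Leavitt path algebras}\label{subsec:wlpa}
Let $(E,w)$ be a finite weighted graph, so $w:E^1\to\{1,2,\dots\}$. An edge is \emph{heavy} if its weight exceeds $1$. For a vertex $v$ that emits edges, $w(v)$ is the largest weight of these edges. The algebra $L=L_K(E,w)$ is generated by orthogonal idempotents $v\in E^0$ with sum $1$, and by elements $e_i\in s(e)Lr(e)$ and $e_i^*\in r(e)Ls(e)$ for $1\leq i\leq w(e)$. The remaining relations are
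\begin{equation}\label{eq:relations}
\sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}\,r(e),\qquad
\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}\,v
\end{equation}
for $e,f\in s^{-1}(v)$ and $i,j\leq w(v)$, where $e_i=e_i^*=0$ if $i>w(e)$. This definition makes sense over any field. For Condition (LPA) we refer to \cite[\S2.2]{Note}.

The relations at $v$ amount to the choice of finitely generated projective modules $Q_l$, with $Q_0=Q_{w(v)}=0$, and of isomorphisms
\[
Q_{l-1}\oplus vL\;\cong\;Q_l\oplus\bigoplus_{s(e)=v,\ w(e)=l}r(e)L\qquad(1\leq l\leq w(v));
\]
compare \cite{Vmonoid}. Such modules and isomorphisms lift modulo square-zero ideals. Hence $L$ is finitely presented and quasi-free. The monoid $\mathcal V(L)$ is finitely generated \cite{Vmonoid}.

\section{Some results on generating matrix algebras}
The first lemma is a familiar device and holds over any field.

\begin{lemma}\label{lem:two}
If $B$ is finitely generated, then for some $k$ the algebra $\M_k(B)$ is generated by elements $a,b$ with $a^3=0$ and $b^k=1$.
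\end{lemma}
\begin{proof}
Let $b_1,\dots,b_r$ generate $B$ and set $k=r+4$. Let $b$ be a cyclic permutation matrix, and let $a=E_{12}+E_{23}+\sum_jb_jE_{4,4+j}$. Then $a^2=E_{13}$ and $a^3=0$. The products $b^ia^2b^j$ are all the matrix units, and with these we recover each $b_j$ from $a$.
\end{proof}

In the next lemma and its proof, generation is meant in the nonunital sense.

\begin{lemma}\label{lem:specialize}
Let $F=K\langle y_0,\dots,y_r\rangle$, and let $p_0,\dots,p_r\in\M_s(F)$ have the form
\[
p_j=n_jy_j+(\text{terms of degree at least }2),\qquad n_j\in\M_s(K).
\]
Suppose that $n_0\neq0$ and that $n_1,\dots,n_r$ generate $\M_s(K)$. Then for every finitely generated algebra $B$ there are $k\geq1$ and a homomorphism $\varphi:F\to\M_k(B)$ such that $\varphi(p_0),\dots,\varphi(p_r)$ generate $\M_s(\M_k(B))$.
\end{lemma}
\begin{proof}
\emph{A derivation that kills one element.}
Let $t,t'$ be commuting variables. For $g\in\M_s(F)$, let $g(t)\in\M_s(K[t])$ be obtained by setting $y_0=0$ and $y_1=\dots=y_r=t$. Define a linear map $\partial:\M_s(F)\to\M_s(K[t,t'])$ as follows. If $n\in\M_s(K)$ and $u,u'$ are words in $y_1,\dots,y_r$ of lengths $i,l$, then $\partial(n\,uy_0u')=n\,t^it'^l$. On words that do not contain $y_0$ exactly once, $\partial$ is zero. Then
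\[
\partial(g_1g_2)=\partial g_1\cdot g_2(t')+g_1(t)\cdot\partial g_2.
\]

There is a multilinear polynomial that is not an identity of $\M_s(K)$ and takes only scalar values on $s\times s$ matrices over commutative $K$-algebras \cite[\S1.4]{Rowen}. It takes a nonzero value $\gamma1$ at suitable products of $n_1,\dots,n_r$. Evaluate it at the same products of $p_1,\dots,p_r$. The result $\tau$ is a homogeneous polynomial of some degree $d\geq1$ in $p_1,\dots,p_r$, and
\[
\tau(t)=h(t)1,\qquad h(t)=\gamma t^d+(\text{higher terms}).
\]
For $j\geq1$, neither $p_j(t)$ nor $\partial p_j$ has a constant term. So all terms of $\partial\tau$ have degree at least $d$. Set
\[
\Delta(g)=(h(t)-h(t'))\,\partial g+\partial\tau\cdot g(t')-g(t)\cdot\partial\tau.
\]
Then $\Delta(\tau)=0$. Moreover $\Delta(p_0)\neq0$, since its component of degree $d$ is $\gamma(t^d-t'^d)n_0$.

\medskip
\noindent\emph{The specialization.}
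Let $q$ bound the degrees of $\tau,p_0,\dots,p_r$, and set $\nu=5q+4$. Let $B$ be generated by $c_1,\dots,c_m$, where $m\geq2$, and set $k=m\nu$. Since $K$ is infinite, we can choose $t_1,\dots,t_k\in K$ such that
\begin{enumerate}[(i)]
\item the values $h(t_i)$ are nonzero and distinct;
\item $p_1(t_i),\dots,p_r(t_i)$ generate $\M_s(K)$ for every $i$;
\item $\Delta(p_0)(t_i,t_l)\neq0$ whenever $i\neq l$.
\end{enumerate}
Condition (ii) excludes only finitely many values, because $t^{-1}p_j(t)$ is a polynomial with constant term $n_j$.

Divide $\{1,\dots,k\}$ into $m$ groups of size $\nu$, and let $G(i)\in\{1,\dots,m\}$ be the group of $i$. Put $\beta_i=\prod_l(t_i-t_l)^{-1}$, where $l$ runs over the other members of that group. By Lagrange interpolation, $\sum_{G(i)=G}\beta_it_i^a=0$ for every group $G$ and $0\leq a\leq\nu-2$. Set $b_{GG}=c_G$, and $b_{GH}=1$ for $G\neq H$. Define $T,Y\in\M_k(B)$ by
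\[
T=\diag(t_1,\dots,t_k),\qquad Y_{il}=\beta_l\,(t_i-t_l)\,b_{G(i)G(l)}.
\]
Summing over one group at a time gives
\begin{equation}\label{eq:squarezero}
YT^aY=0\qquad(0\leq a\leq5q).
\end{equation}
Define $\varphi(y_0)=h(T)Y-Yh(T)$ and $\varphi(y_j)=T$ for $j\geq1$.

We view $\M_s(\M_k(B))$ as $\M_k(\M_s(B))$. For $\Phi\in\M_s(K[t,t'])$, let $\Phi*Y$ be the matrix whose $(i,l)$-block is $\Phi(t_i,t_l)Y_{il}$. Let $g$ have degree at most $q$. By \eqref{eq:squarezero}, $\varphi$ kills the words of $g$ that contain $y_0$ at least twice. Hence
\[
\varphi(g)=g(T)+\bigl((h(t)-h(t'))\,\partial g\bigr)*Y.
\]
Set $Z=\partial\tau*Y$. By \eqref{eq:squarezero} again, $Z^2=0$ and
\[
(1+Z)\varphi(g)(1-Z)=g(T)+\Delta(g)*Y.
\]

\medskip
\noindent\emph{Generation.}
Let $R$ be generated by the conjugates $(1+Z)\varphi(p_j)(1-Z)$. Taking $g=\tau$ shows that $h(T)\in R$. By (i), $R$ contains the $k$ diagonal block idempotents, and so it contains each block of each of its elements. Since $Y_{ii}=0$, (ii) shows that $R$ contains $\M_s(K)$ in every diagonal position. By (iii), it then contains $\M_s(K)\,b_{G(i)G(l)}$ in position $(i,l)$ whenever $i\neq l$. Positions joining different groups give all matrix units, and positions inside the groups give $c_1,\dots,c_m$. Thus $R=\M_k(\M_s(B))$.
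\end{proof}

\section{Representations arising from derivations}
\begin{proposition}\label{prop:criterion}
Let $A$ be a finitely presented algebra and $P\lhd A$ a prime ideal. Set $\Lambda=A/P$ and $S=S(\Lambda)$. Suppose that some derivation $D:A\to\Lambda\otimes\Lambda$ satisfies
\[
D(P)\not\subseteq S\otimes\Lambda+\Lambda\otimes S.
\]
Then $A$ is universal. In particular this holds if $P$ is diffuse and $D(P)\neq0$.
\end{proposition}
\begin{proof}
Write $A=K\langle X\rangle/(\mathcal R)$ with $X$ and $\mathcal R$ finite. We regard $D$ as defined on $K\langle X\rangle$, and write $\bar g$ for the image of $g$ in $\Lambda$. Choose $f\in K\langle X\rangle$ with $\bar f=0$ and
\begin{equation}\label{eq:z}
D(f)=\sum_{\alpha=1}^sa_\alpha\otimes b_\alpha\notin S\otimes\Lambda+\Lambda\otimes S,
\end{equation}
where the $a_\alpha$ are linearly independent and so are the $b_\alpha$.

\medskip
\noindent\emph{A family of representations.}
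Let $C$ be any algebra and $\lambda:\Lambda\to C$ a linear map. The algebra $\Lambda$ acts by left multiplication on the right $C$-module $N=\Lambda\otimes C$. Define a linear map $z\mapsto[z]$ from $\Lambda\otimes\Lambda$ to $\End_C(N)$ by
\[
[a\otimes b](w\otimes c)=a\otimes\lambda(bw)c.
\]
This is a map of $\Lambda$-bimodules, and $[a\otimes b]\,u\,[a'\otimes b']=0$ whenever $\lambda(bua')=0$. Let $\psi:K\langle X\rangle\to\End_C(N)$ be the homomorphism with
\[
\psi(x)=\bar x+[D(x)]\qquad(x\in X).
\]

Expand $\psi(g)$ for a word $g$. The term without brackets is $\bar g$, and the terms with one bracket add up to $[D(g)]$. The other terms vanish if $\lambda$ kills a certain finite subset of $\Lambda$, which depends only on $g$ and $D$. So there is a finite-dimensional subspace $U\subseteq\Lambda$, independent of $C$ and $\lambda$, such that $\lambda(U)=0$ implies
\[
\psi(g)=\bar g+[D(g)]\qquad(g\in\mathcal R\cup\{f\}).
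\]
From now on we assume $\lambda(U)=0$. Then $\psi$ kills $\mathcal R$ and is a representation of $A$. Moreover $\psi(f)=\iota\pi$, where $\iota:C^s\to N$ and $\pi:N\to C^s$ are given by
\[
\iota\bigl((c_\alpha)_\alpha\bigr)=\sum_\alpha a_\alpha\otimes c_\alpha,\qquad
\pi(w\otimes c)=\bigl(\lambda(b_\alpha w)c\bigr)_\alpha.
\]
Set $\Theta_\lambda(g)=\pi\psi(g)\iota\in\M_s(C)$. Then
\begin{equation}\label{eq:theta}
\Theta_\lambda(gfg')=\Theta_\lambda(g)\,\Theta_\lambda(g'),
\end{equation}
so $\Theta_\lambda(A)$ is a possibly nonunital subalgebra of $\M_s(C)$. For a homomorphism $\varphi:C\to C'$ we have $\Theta_{\varphi\lambda}=\varphi\Theta_\lambda$.

\medskip
\noindent\emph{Choice of functionals.}
For $w\in\Lambda$ set $H(w)=(b_\alpha wa_\beta)_{\alpha,\beta}\in\M_s(\Lambda)$. We construct pairs $(w_j,\lambda_j)$, with $w_j\in\Lambda$ and $\lambda_j\in\Hom_K(\Lambda,K)$, such that
\begin{equation}\label{eq:biorth}
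\lambda_j(U)=0,\qquad\lambda_i(H(w_j))=0\quad(i\neq j).
\end{equation}
We put $n_j=\lambda_j(H(w_j))\in\M_s(K)$.

Suppose that finitely many pairs have been chosen, and let $\mathcal A$ be any proper nonunital subalgebra of $\M_s(K)$. We claim that a further pair can be added whose matrix lies outside $\mathcal A$.

First we find a nonzero row $\omega$ and a nonzero column $\omega'$ with $\omega\mathcal A\omega'=0$, such that
\[
b=\sum_\alpha\omega_\alpha b_\alpha\qquad\text{and}\qquad a=\sum_\beta a_\beta\omega'_\beta
\]
do not both lie in $S$. If $\mathcal A=0$, this is clear from \eqref{eq:z}. Otherwise Burnside's theorem gives a proper nonzero $\mathcal A$-invariant subspace $Z\subseteq K^s$, and we take $\omega'\in Z$ and $\omega\in Z^\perp$. If all such choices gave $a,b\in S$, then rewriting \eqref{eq:z} in a basis of $K^s$ that extends a basis of $Z$ would put $D(f)$ in $S\otimes\Lambda+\Lambda\otimes S$. So a suitable choice exists.

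The elements $a,b$ are nonzero, so $b\Lambda a$ is infinite-dimensional by Lemma~\ref{lem:diffuse}. The space $W$ of all $w$ with $\lambda_i(H(w))=0$ for the pairs already chosen has finite codimension in $\Lambda$. Hence $bWa$ is infinite-dimensional. Let $U'$ be spanned by $U$ and the entries of the matrices $H(w_i)$ already chosen. Choose $w\in W$ with $bwa\notin U'$, and a functional $\mu$ with $\mu(U')=0$ and $\mu(bwa)=1$. The pair $(w,\mu)$ preserves \eqref{eq:biorth}. Since $\omega\,\mu(H(w))\,\omega'=1$, we have $\mu(H(w))\notin\mathcal A$. This proves the claim.

Apply the claim with $\mathcal A=0$ to obtain $n_0\neq0$. Then apply it repeatedly, with $\mathcal A$ generated by $n_1,\dots,n_{j-1}$, to obtain $n_j$. After finitely many steps, $n_1,\dots,n_r$ generate $\M_s(K)$.

\medskip
\noindent\emph{Extraction of the corner.}
Take $C=F=K\langle y_0,\dots,y_r\rangle$ and $\lambda=\sum_j\lambda_jy_j$. Each bracket raises the degree in $F$ by one, and so does $\pi$. Thus $\Theta_\lambda(g)$ equals $\lambda(H(\bar g))$ plus terms of degree at least $2$. If $\bar g_j=w_j$, then by \eqref{eq:biorth} the matrices $p_j=\Theta_\lambda(g_j)$ satisfy the hypotheses of Lemma~\ref{lem:specialize}.

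Let $B$ be finitely generated, and let $\varphi:F\to C'=\M_k(B)$ be given by that lemma. Now form $\psi,\iota,\pi$ and $\Theta$ from $\varphi\lambda$. By \eqref{eq:theta}, $\Theta(A)=\M_s(C')$. Choose $g$ with $\Theta(g)=1$, and set $\pi'=\pi\psi(g)$. Then $\pi'\iota=1$, so $e=\iota\pi'=\psi(fg)$ is an idempotent of $\psi(A)$. The map $x\mapsto\pi'x\iota$ is an injective homomorphism $e\psi(A)e\to\M_s(C')$. It is surjective, because it sends $e\psi(fg')e$ to $\Theta(gfg')=\Theta(g')$. So $\M_{sk}(B)$, and hence $B$, is a corner of $\psi(A)$.
\end{proof}

\begin{remark}
Here is an application outside the quasi-free class. Let $A_1,A_2$ be finitely presented algebras with central simple quotients $\Lambda_1,\Lambda_2\neq K$, at least one of them infinite-dimensional. Two Weyl algebras in characteristic zero are an example. The free product $A_1*A_2$ maps onto the diffuse simple algebra $\Lambda=\Lambda_1\otimes\Lambda_2$. Let $D$ vanish on $A_1$, and set $D(a)=\bar a\otimes1-1\otimes\bar a\in\Lambda\otimes\Lambda$ for $a\in A_2$. If $a_i\in A_i$ have nonscalar images, then $a_1a_2-a_2a_1$ maps to zero in $\Lambda$ but is not killed by $D$. So $A_1*A_2$ is universal.
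\end{remark}

\section{The main theorem}
\begin{theorem}\label{thm:main}
Let $A$ be a finitely presented quasi-free algebra over an algebraically closed field $K$. The following are equivalent.
\begin{enumerate}[(T1)]
\item Every countably generated algebra is a corner of a quotient of $A$.
\item The algebra $K[x,y]$ is a corner of a quotient of $A$.
\item For some diffuse prime $P$, the algebra $A/P$ is not right hereditary.
\item Some diffuse prime ideal of $A$ is not idempotent.
\item For some prime $P$, the ideal $P^+$ is not idempotent.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (T1)$\Rightarrow$(T2) and (T4)$\Rightarrow$(T5) are immediate.

Assume (T2). The zero ideal of $K[x,y]$ is a diffuse prime. By \S2.2 there is a diffuse prime $P$ such that $\Lambda=A/P$ has a corner $e\Lambda e\cong K[x,y]$. Suppose that $\Lambda$ is right hereditary, and let $\mathfrak a=(x,y)\subseteq e\Lambda e$. The surjection $(e\Lambda)^2\to\mathfrak a\Lambda$ splits. Multiplying by $e$ on the right shows that $\mathfrak a$ is a projective $K[x,y]$-module, which is false. So (T3) holds.

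Let $P=P^2$, and let $I\supseteq P$ be a right ideal of $A$. Then $I$ is projective and $IP=P$, so $I/P=I/IP$ is projective over $A/P$. Thus $A/P$ is right hereditary. This proves (T3)$\Rightarrow$(T4).

Finally assume (T5). Set $\Lambda=A/P$, $S=S(\Lambda)$ and $I=P^+$. Since $S=S^2$, we have $I=I^2+P$. So there is an $f\in P\setminus I^2$. Lemma~\ref{lem:derivation} gives a derivation $A\to\Lambda/S\otimes\Lambda/S$ that is nonzero on $f$. Lift it to a derivation $D:A\to\Lambda\otimes\Lambda$. Then $D(f)\notin S\otimes\Lambda+\Lambda\otimes S$, and Proposition~\ref{prop:criterion} gives (T1).
\end{proof}

\begin{corollary}\label{cor:trichotomy}
Let $A\neq0$ be as in Theorem~\ref{thm:main}, with no idempotent ideals other than $0$ and $A$. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $A$ is simple.
\item $A$ is prime and is a finite module over its centre, which is the coordinate ring of a smooth affine curve.
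\item $A$ is universal.
\end{enumerate}
\end{corollary}
\begin{proof}
The cases exclude each other, since a universal algebra is not simple and satisfies no polynomial identity. Suppose that (a) and (c) fail. By Theorem~\ref{thm:main}, every diffuse prime is idempotent and hence zero.

Let $P\neq0$ be a maximal ideal. It is not diffuse, so $1\in S(A/P)$. By Lemma~\ref{lem:diffuse}, $A/P\cong\M_n(K)$. As a bimodule, $\M_n(K)\otimes\M_n(K)$ is a sum of copies of $\M_n(K)$. Since $P\neq P^2$, Lemma~\ref{lem:derivation} therefore gives a derivation $D:A\to\M_n(K)$ with $D(P)\neq0$. The homomorphism $a\mapsto\bar a+tD(a)$ maps $A$ onto $\M_n(K[t]/(t^2))$. By quasi-freeness it lifts to a homomorphism $A\to\M_n(K[[t]])$.

The image $\Lambda$ spans $\M_n(K[[t]])$ over $K[[t]]$ by Nakayama's lemma. So $\Lambda$ is a prime PI algebra, and it is not simple. A prime algebra with a rank one idempotent is primitive, and primitive PI algebras are simple by Kaplansky's theorem. Hence $\Lambda$ is diffuse, and so $A=\Lambda$.

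By Robson and Small \cite{RS}, a hereditary prime PI ring is a finite module over its centre, and the centre is a Dedekind domain. Here the centre is finitely generated by the Artin--Tate lemma. It is not a field, because $A$ is not simple. This is (b).
\end{proof}

\section{Cardinalities and chains of prime ideals}
\begin{corollary}\label{cor:counting}
Let $A$ be as in Theorem~\ref{thm:main}, and suppose that $\mathcal V(A)$ is generated by the classes of $Q_1,\dots,Q_n$.
\begin{enumerate}[(a)]
\item If $A$ is universal, then it has exactly $|K|^{\aleph_0}$ diffuse primes, and it has infinite ascending chains of primes.
\item Otherwise $A$ has at most $2^n$ diffuse primes, and every chain of primes has at most $2^{n+1}$ members. Each prime that is not diffuse corresponds, as in \S2.2, to a maximal ideal of finite codimension in one of the algebras $\End_A(Q_i)$.
\end{enumerate}
\end{corollary}
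\begin{proof}
(a) The algebra $K[t,x_0,x_1,\dots]$ is a corner of a quotient of $A$. It has infinite ascending chains of primes. Each sequence $(c_i)$ in $K$ gives a diffuse prime $(x_0-c_0,x_1-c_1,\dots)$. Now apply \S2.2. Since $A$ has countable dimension, it has at most $|K|^{\aleph_0}$ subspaces.

(b) An idempotent ideal $I$ equals its own trace ideal as a right module. This module is projective. Projective modules over a hereditary ring are direct sums of finitely generated ones \cite{Albrecht}. So $I$ is the sum of the trace ideals of some of the $Q_i$, and there are at most $2^n$ idempotent ideals.

By Theorem~\ref{thm:main}, every $P^+$ is idempotent. This bounds the number of diffuse primes. If $P_0\subsetneq P_1\subsetneq P_2$ are primes, then $P_0^+\subseteq P_1\subsetneq P_2^+$, which bounds the chains.

Finally, if $P\neq P^+$, then the trace ideal of some $Q_i$ lies in $P^+$ but not in $P$. Write $Q_i=\varepsilon A^m$ for an idempotent matrix $\varepsilon$. Modulo $P$, this matrix is nonzero and has entries in $S(A/P)$. So $\varepsilon\M_m(A/P)\varepsilon$ is prime and finite-dimensional, by Lemma~\ref{lem:diffuse}.
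\end{proof}

\begin{remark}
These results give Condition (LPA) a ring-theoretic meaning. Let $(E,w)$ be finite and $L=L_K(E,w)$. If (LPA) holds, then $\Id(L)$ is distributive, so $L$ is not universal. If it fails, the representations in the proof of \cite[Theorem~6]{Note} show that $L$ is universal. By \S\ref{subsec:wlpa}, therefore, (LPA) holds if and only if every diffuse prime of $L$ is idempotent, and if and only if $L$ has finite classical Krull dimension.

For a general universal algebra we obtain $\Id(B)$ only in the sense of \S2.2. We do not claim that it is an interval of $\Id(A)$, as it is in \cite{Note}.
\end{remark}

\section{The quotients of a weighted Leavitt path algebra}
In this section $K$ is an arbitrary field. A ring $R$ satisfies the \emph{rank condition} if there is no surjection of right modules $R^n\to R^{n+1}$. This condition is Morita invariant, and its failure passes to quotients. Finite generation of algebras is also Morita invariant \cite{MS}.

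Let $(E,w)$ be finite and strongly connected. Inspection of Condition (LPA) shows that it fails precisely when $E$ has a heavy edge and some vertex emits at least two edges. We call such a vertex \emph{branching}. Consider the following system in unknowns $d_v$ $(v\in E^0)$:
\begin{equation}\label{eq:system}
\sum_{s(e)=v,\ w(e)\leq l}d_{r(e)}\;\leq\;l\,d_v\quad(1\leq l\leq w(v)),\qquad\text{with equality for }l=w(v).
\end{equation}

\begin{theorem}\label{thm:quotients}
Let $(E,w)$ be a finite strongly connected weighted graph that fails Condition (LPA). Set $L=L_K(E,w)$, and let $B\neq0$ be an algebra.
\begin{enumerate}[(a)]
\item If \eqref{eq:system} has a solution in positive integers, then $B$ is Morita equivalent to a quotient of $L$ if and only if $B$ is finitely generated.
\item Otherwise, $B$ is Morita equivalent to a quotient of $L$ if and only if $B$ is finitely generated and fails the rank condition.
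\item In both cases, if $B$ is finitely generated and $B\cong B^2$ as right modules, then $B$ is isomorphic to a quotient of $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of (a).}
Necessity is clear. For sufficiency we use finite versions of the branching systems of \cite{Survey,Note}. Such a system consists of a finite set $X=\bigsqcup_vX^v$ and partial bijections $\theta_{e,i}$ from $X^{s(e)}$ to $X^{r(e)}$, for $i\leq w(e)$. For fixed $v$ and $i\leq w(v)$, the domains of the maps $\theta_{e,i}$ with $s(e)=v$ must partition $X^v$. For fixed $e$, the ranges of the maps $\theta_{e,i}$ must partition $X^{r(e)}$.

A positive solution of \eqref{eq:system} gives such a system with $|X^v|=d_v$. Indeed, list $\{1,\dots,w(v)\}\times X^v$ by increasing first coordinate. List the disjoint union of the sets $X^{r(e)}$, for $s(e)=v$, by increasing weight of $e$. Match the two lists in order, and set $\theta_{e,i}(x)=y$ if $(i,x)$ is matched with the element $y$ of the copy belonging to $e$. By \eqref{eq:system}, this happens only for $i\leq w(e)$.

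Choose a nonempty system with $|X|$ minimal. If $X^{r(e)}$ is nonempty then so is $X^{s(e)}$, so all the sets $X^v$ are nonempty. Let $\Gamma$ be the free group on symbols $\gamma_{e,i}$. Let $\mathcal G$ be the graph on $X$ with an edge labelled $\gamma_{e,i}$ from $x$ to $\theta_{e,i}(x)$ whenever this is defined. It is connected, by minimality. The relations \eqref{eq:relations} hold for the assignment
\[
v\mapsto\sum_{x\in X^v}E_{xx},\qquad
e_i\mapsto\sum_x\gamma_{e,i}E_{x,\theta_{e,i}(x)},\qquad
e_i^*\mapsto\sum_x\gamma_{e,i}^{-1}E_{\theta_{e,i}(x),x}.
\]
This defines a homomorphism $\rho:L\to\M_X(K\Gamma)$.

Call $x,y\in X$ equivalent if exactly the same words in the maps $\theta_{e,i}^{\pm1}$ are defined at $x$ and at $y$. The equivalence classes again form a branching system, so by minimality they are singletons. The diagonal projection onto the domain of any word lies in $\rho(L)$. These projections separate the points of $X$, so $\rho(L)$ contains every $E_{xx}$.

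It follows that $\rho(L)\cong\M_{|X|}(KH)$, where $H\leq\Gamma$ consists of the labels of the closed paths of $\mathcal G$ at a base point. At each vertex of $\mathcal G$, at most one edge with a given label enters and at most one leaves. Hence $H\cong\pi_1(\mathcal G)$. The graph $\mathcal G$ has $\sum_vw(v)|X^v|>|X|$ edges, so $H$ is free of rank at least $2$.

If $B$ is finitely generated, Lemma~\ref{lem:two} shows that some $\M_k(B)$ is generated by two units $1+a$ and $b$. So $KH$ maps onto $\M_k(B)$, and $L$ maps onto $\M_{k|X|}(B)$.

\medskip
\noindent\emph{Proof of (c).}
All nonzero finitely generated free $B$-modules are isomorphic, so $B\cong\M_k(B)$ for every $k$. By Lemma~\ref{lem:two}, $B$ is generated by elements $a,b$ with $b$ a unit of finite order.

For each vertex $x$, choose right modules $P_x\cong Q_x\cong B$ and an edge $e^x\in s^{-1}(x)$ of maximal weight. Choose isomorphisms
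\[
P_x\cong Q_x\oplus\bigoplus_{s(f)=x,\ f\neq e^x}P_{r(f)},\qquad
P_{r(e^x)}\cong Q_x\oplus P_x^{\,w(x)-1}.
\]
For $f\neq e^x$, let $f_1$ be the inclusion $P_{r(f)}\to P_x$, and let $f_i=0$ for $i\geq2$. Let $e^x_1$ be the composite $P_{r(e^x)}\to Q_x\to P_x$. Let $e^x_2,\dots,e^x_{w(x)}$ be the projections onto the copies of $P_x$. The starred generators act by the corresponding maps in the opposite direction. The relations \eqref{eq:relations} hold, so $L$ acts on $P=\bigoplus_xP_x$.

Start at the range of a heavy edge of the form $e^u$, and walk to the first branching vertex $v$. If this path contains heavy edges, replace $e^u$ by the last of them. We obtain a heavy edge $e=e^u$ and a path from $r(e)$ to $v$, possibly of length $0$. Its edges have weight $1$ and its sources are not branching. The path therefore acts as an isomorphism $h:P_v\to P_{r(e)}$ with inverse $h^*$. The operators
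\[
\varepsilon_{ij}=h^*e_i^*e_1e_1^*e_jh\qquad(1\leq i,j\leq2)
\]
are matrix units in $\End_B(P_v)$, and $\varepsilon_{11}P_v\cong Q_u\cong B$. We may thus write $P_v=B\oplus B\oplus P'$, with the $\varepsilon_{ij}$ standard on the first two summands. Here
\[
P'\cong(1-e_1e_1^*)P_u\oplus P_u^{\,w(u)-2}
\]
is zero or isomorphic to $B$. Choose $\xi:B\to P'$ and $\eta:P'\to B$ with $\xi\eta=1_{P'}$, and set
\[
p=\begin{pmatrix}1\\a\\\xi\end{pmatrix}
\begin{pmatrix}1-ba-\eta\xi&b&\eta\end{pmatrix}\in\End_B(P_v).
\]
Then $p$ is an idempotent whose image and kernel are both isomorphic to $B$. The same is true of $e^v_1(e^v_1)^*$, because $v$ is branching. So $p=g\,e^v_1(e^v_1)^*g^{-1}$ for an automorphism $g$ of $P_v$.

For all $f\in s^{-1}(v)$, replace $f_i$ by $gf_i$ and $f_i^*$ by $f_i^*g^{-1}$. This preserves \eqref{eq:relations}. It changes neither $h$ nor the products $e_i^*e_j$, even if $u=v$. The image $R\subseteq\End_B(P)$ of the new representation therefore contains $p$ and all the $\varepsilon_{ij}$.

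Among the entries of $p$ are $b$, $ab$, $\eta$ and $\xi b$. It follows that $\varepsilon_{11}R\varepsilon_{11}=B$, and that $\xi,\eta\in R$. Hence the identity of $P_v$ lies in $R\varepsilon_{11}R$. By \eqref{eq:relations}, $r(f)\in Ls(f)L$ for every edge $f$, and strong connectivity gives $1\in R\varepsilon_{11}R$. So $R$ contains the entire corner of $\End_B(P)$ at an idempotent that generates $R$ as an ideal. Therefore $R=\End_B(P)\cong B$.

\medskip
\noindent\emph{Proof of (b).}
Suppose that $L$ satisfies the rank condition. Then no negative multiple of $[L]$ lies in the positive cone of $K_0(L)$. By \cite{GH}, there is an order-preserving homomorphism $K_0(L)\to\mathbb R$ with $[L]\mapsto1$. By \S\ref{subsec:wlpa}, its values on the classes $[vL]$ form a nonzero nonnegative solution of \eqref{eq:system}. The system has integer coefficients, so it also has a nonzero solution in nonnegative integers. Since $d_{r(e)}\leq w(e)d_{s(e)}$, strong connectivity makes this solution positive. Thus in case (b) the algebra $L$ fails the rank condition, and necessity follows.

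Conversely, let $B$ be finitely generated and fail the rank condition. Then $Q\cong Q^2\oplus Z$ for some free module $Q=B^n$ with $n\geq1$ and some module $Z$. The progenerator $Q'=Q\oplus Z$ satisfies $Q'\cong Q'\oplus Q'$. So (c) applies to $\End_B(Q')$.
\end{proof}

In particular, the theorem determines the simple quotients of $L$ up to Morita equivalence. It also shows that the intervals of \cite{Note} can be taken to end at $L$ itself.

\begin{corollary}
Let $L$ be as in Theorem~\ref{thm:quotients}. For every finitely generated algebra $B$ there is an ideal $Y\lhd L$ with $\Id(B)\cong\Id(L/Y)$, by an isomorphism that preserves products.
\end{corollary}
\begin{proof}
The Leavitt algebra $L_K(1,2)$ is finitely generated and central simple. So $B\otimes L_K(1,2)$ has the same ideals as $B$, and Theorem~\ref{thm:quotients}(c) applies to it.
\end{proof}

We finish with the Leavitt algebra $L_K(m,n)$, where $2\leq m<n$. It is the algebra of one vertex with $n$ loops of weight $m$, and is universal for the existence of an invertible $m\times n$ matrix. Each of its quotients $B$ satisfies $B^m\cong B^n$. The converse holds up to a shift by one.

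\begin{proposition}
Every finitely generated algebra $B$ with $B^{m-1}\cong B^{n-1}$ is a quotient of $L_K(m,n)$.
\end{proposition}
\begin{proof}
Let $W$ be an invertible $(m-1)\times(n-1)$ matrix over $B$, and let $B_0$ be generated by the entries of $W$ and $W^{-1}$. Then $B_0^{n-1}\cong B_0^N$ for arbitrarily large $N$. Choose such an $N$, an invertible $N\times(n-1)$ matrix $Y$ over $B_0$, and a row $c\in B^N$ whose entries generate $B$. The $m\times n$ matrix
\[
\begin{pmatrix}W&0\\cY&1\end{pmatrix}
\qquad\text{has inverse}\qquad
\begin{pmatrix}W^{-1}&0\\-cYW^{-1}&1\end{pmatrix}.
\]
The algebra generated by the entries of these two matrices contains $B_0$, and hence the entries of $c=(cY)Y^{-1}$. So it equals $B$.
\end{proof}

We do not know whether $B^m\cong B^n$ suffices.

\end{document}
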